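\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\Rent}{\mathsf{Rent}}
\newcommand{\pmax}{p_{\max}}

\title{Hidden Types, Teams, and the Exact Value of a Menu\\ in Contracts with Learning Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who pays for unobserved work normally leaves part of the surplus to the worker. Guruganesh et al.\ showed that she can reduce this rent when the worker is a mean-based no-regret learner. They asked what the optimal dynamic contract is when the learner has a hidden type, and when there is a team of learners. We answer both questions.

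Suppose the principal posts $K$ jobs, which she may open and close over time. Against an agent with a hidden type, the share of the first-best welfare that she can guarantee is exactly $K/(K+1)$ if she knows the time horizon, and exactly $(K-1)/K$ if she does not (for $K\ge2$). Linear contracts that depend on nothing about the agent approach these shares, and no adaptive sequence of general contracts guarantees more, even for a known agent. The same construction divides the rents of any dominance-solvable team contract by $K$. It follows that the principal can extract nearly the entire first-best welfare from a team with hidden actions, correlated hidden costs and limited liability, provided that actions are statistically identifiable.

We also solve the success/failure problem when jobs cannot be closed. With hidden types, a single free-fall contract is optimal among all menus. For a team with binary efforts, the optimal dynamic linear contract pays signing bonuses to the agents one at a time and then pays nothing.
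\end{abstract}

\section{Introduction}

\paragraph{Rents in contract design.}
A principal (she) who cannot observe the work of an agent (he) faces several frictions. She cannot fine him, so a payment that rewards effort also rewards luck. She may not know his costs or abilities. If he belongs to a team, he profits from the efforts of others~\cite{Hol82}. Each friction leaves the agent a rent, and the principal limits rents by inducing too little effort. The loss can be almost total. Even with one known agent who has $n$ actions, the best one-shot contract may earn only an $O(1/n)$ fraction of the first-best welfare~\cite{DRT19}.

\paragraph{Rents of a learning agent.}
Guruganesh et al.~\cite{GKS24} study a repeated version of the problem in which the agent runs a \emph{mean-based} learning algorithm, such as multiplicative weights. Such an agent mostly takes the action that has paid best so far. For one agent of known type and success/failure outcomes, they prove that a \emph{free-fall} contract is optimal: the principal pays a fixed commission for a while and then stops paying. They also find that the agent can keep a substantial rent, and that the advantage over static contracts fades when the time horizon is unknown.

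Their paper asks for the optimal dynamic contract in two further settings. One is an agent with a hidden type, in a model that unifies contracts with the repeated auctions of Braverman et al.~\cite{BMSW18}. The other is a team of learning agents. These are the subject of the present paper.

\subsection{Our Model and Contribution}

\paragraph{Optimizing with a menu.}
In the auction model of~\cite{BMSW18} the seller maintains $K$ options, each with an allocation probability and a price that change over time. We replace the price by a contract. The principal thus maintains $K$ \emph{slots}. An agent who picks an open slot gets the job, takes a hidden action, and is paid under that slot's contract. An agent who picks a closed slot does not get the job. Payments are never negative. The model of~\cite{GKS24} is the case of one type and one slot that is always open.

\paragraph{What is known.}
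Optimizing against a mean-based learner in a general game is a high-dimensional control problem~\cite{DSS19b}, and optimizing against multiplicative weights is NP-hard~\cite{ADR25}. In single-item auctions the seller can extract nearly the full welfare from one buyer~\cite{BMSW18}, also with adversarial values~\cite{DSS19a}, and from several i.i.d.\ buyers~\cite{CWWZ23}. For one buyer, the number of options needed for a $1-\eps$ share was determined up to a polynomial in~\cite{DSS19a}. These auctions recover the buyer's rent by charging him more than his value. Limited liability forbids such charges. The principal can only withhold pay, and doing so erodes the incentive for the hidden action she wants.

\paragraph{Our contribution.}
We let the slots take turns. Just before its turn, a slot posts a large bonus, which restores the incentive to work in it. The slot then pays nothing during its turn, and afterwards it closes. Much of each bonus is posted while the agent is still working in another slot, so it is never paid. The part he does collect adjusts itself to his type: it equals his cost plus about $1/K$ of his usual rent.

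The idea of options that are first dormant, then generous, then harsh is due to Braverman et al.~\cite{BMSW18}. Our construction differs in that it reuses its slots, levies no charges, and preserves the incentives of an arbitrary one-shot contract. We prove that the resulting share of the welfare is exactly optimal for every menu size. In particular, both of the qualitative findings of~\cite{GKS24} mentioned above depend on there being a single contract. With a large menu the agent keeps almost nothing, whether or not the horizon is known.

\paragraph{More related work.}
One-shot contracts and menus for hidden types are studied in~\cite{GSW21,CMG22,GSWZ23}, and one-shot team contracts in~\cite{BFNW12,DEFK23}. Winter~\cite{Win04} ranks the members of a team in order to make effort the unique equilibrium. A ranking also appears in Theorem~\ref{thm:chain}, where it is the order in which bonuses are paid. Zhang et al.~\cite{ZFA23} use payments to steer learners to a chosen equilibrium. The learners' side of the problem, namely which algorithms resist manipulation, is studied in~\cite{DSS19b,ACS24,CFLW26}.

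\subsection{Illustrative Example}

Success is worth $1$ and failure is worth $0$. Low effort is free and succeeds with probability $1/2$. High effort costs $1/4$ and always succeeds. The first-best welfare is $3/4$, and the best static contract earns $1/2$. By Theorem~\ref{thm:open}, no dynamic contract that is always open earns more.

Now let $K$ slots take turns of $\ell$ unpaid rounds each. Just before its turn, a slot opens briefly and posts success payments that add up to $\ell$. Each bonus and turn add $3\ell/4$ to the cumulative payoff of high effort in that slot, and only $\ell/2$ to that of low effort, so the agent keeps working hard. If the slots are evenly staggered, each turn ends $3\ell/(4K)$ above the previous one. The next slot therefore begins its bonus $3\ell(K-1)/(4K)$ behind the leader, and this much of the bonus passes before the agent switches to it. The principal pays the remainder, which is $\ell/4+3\ell/(4K)$. Her revenue per round is $\frac34(1-\frac1K)$.

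\subsection{Summary of Results and Roadmap}

The following statements suppress losses that can be made arbitrarily small.

\begin{theorem*}[See Theorem~\ref{thm:known} in Section~\ref{sec:types} and Theorem~\ref{thm:unknown} in Section~\ref{sec:unknown}]
Against a mean-based agent with a hidden type, the optimal worst-case share of the first-best welfare with $K$ slots is $K/(K+1)$ when the horizon is known. For $K\ge2$ it is $(K-1)/K$ when the horizon is unknown. In both cases the principal needs only linear contracts, and no information about the agent.
\end{theorem*}

\noindent In the worst case, then, knowing the horizon is worth exactly one slot, and knowing the agent is worth nothing.

\begin{theorem*}[See Theorems~\ref{thm:team} and~\ref{thm:divide} in Section~\ref{sec:teams}]
With $K$ slots, the principal can implement any dominance-solvable team contract while paying $1/K$ of its rents. With enough slots she extracts the first-best welfare from any team with hidden costs and identifiable actions.
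\end{theorem*}

\begin{theorem*}[See Theorems~\ref{thm:open} and~\ref{thm:chain} in Section~\ref{sec:open}]
Consider success/failure settings in which slots cannot be closed. With hidden types, one free-fall contract is optimal among menus of any size. For a team with binary efforts and linear contracts, sequential signing bonuses followed by a free fall are optimal. Both optimal values have explicit formulas.
\end{theorem*}

\noindent The exact shares are limits in which the bonus rate grows as the permitted loss shrinks. The remark after Lemma~\ref{lem:revenue} gives guarantees for small payments. We do not determine the best $K$-slot menu for each individual instance, nor the unknown-horizon share of a single slot that may close.

\section{Model}

{\bf Single-shot contract setting.}
There are $m$ outcomes with rewards $r_o\in[0,1]$. The agent's type $\theta$ lies in a finite set and has distribution $\mu$. For type $\theta$, action $a$ has a cost $c_{\theta,a}\in[0,1]$ and an outcome distribution with expected reward $R_{\theta,a}$. Its welfare is $w_{\theta,a}=R_{\theta,a}-c_{\theta,a}$. Each type has finitely many actions, including a null action of cost and reward zero. The \emph{first-best welfare} is $W=\E_\theta W_\theta$, where $W_\theta=\max_a w_{\theta,a}$. We drop $\theta$ when the type is fixed. A \emph{success/failure} setting has two outcomes, with rewards $1$ and $0$.

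{\bf Linear contracts.}
A contract is a vector of nonnegative payments, one per outcome. The linear contract $\alpha\ge0$ pays $\alpha r_o$. Let
\[
\Phi_\theta(\alpha)=\max_a\,(\alpha R_{\theta,a}-c_{\theta,a}).
\]
This function is convex, with $\Phi_\theta(0)=0$ and $\Phi_\theta(1)=W_\theta$. Its right derivative $R_\theta(\alpha)\in[0,1]$ is the largest expected reward of a best response to $\alpha$. Hence
\begin{equation}\label{eq:area}
\int_0^1R_\theta(\alpha)\,d\alpha=W_\theta .
\end{equation}

\subsection{Repeated Contract Setting with Menus}

In each round $t\le T$, the principal gives each of $K$ slots an opening probability $q^t_k\in[0,1]$ and a contract $\mathbf p^t_k\in[0,\pmax]^m$. The bound $\pmax$ is any constant independent of $T$. Our constructions use only $q^t_k\in\{0,1\}$, and are oblivious to the agent's behavior. Our upper bounds allow adaptive and randomized principals.

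An \emph{arm} is a pair $(k,a)$ of a slot and an action. In each round every type picks an arm, and then a fresh type is drawn from $\mu$ and its pick is carried out. If slot $k$ is open, the agent takes action $a$ under contract $\mathbf p^t_k$. Otherwise both players get zero.

Let $u^t_\theta(b)$ be the expected utility of arm $b$ for type $\theta$, given the menu of round $t$. The \emph{score} of $b$ and the \emph{best score} are
\[
\sigma^t_\theta(b)=\sum_{s\le t}u^s_\theta(b),\qquad \Psi^t_\theta=\max_b\sigma^t_\theta(b).
\]
We write $\Rev(t)$ for the principal's expected utility from the first $t$ rounds. It equals the expected welfare minus the agent's expected utility.

\begin{definition}[after~\cite{BMSW18,GKS24}]
Given $\gamma=\gamma(T)$, an arm $b$ \emph{trails} in round $t$ if $\sigma^{t-1}_\theta(b)<\Psi^{t-1}_\theta-\gamma T$. The agent is \emph{mean-based} if for some $\gamma=o(1)$, against every strategy of the principal, each type in each round picks a trailing arm with probability at most $\gamma$. He is also \emph{no-regret} if the picks $b^s_\theta$ of each type satisfy $\E[\Psi^t_\theta-\sum_{s\le t}u^s_\theta(b^s_\theta)]\le\gamma T$ for all $t\le T$.
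\end{definition}

Multiplicative weights, run separately for each type, has both properties (see~\cite{BMSW18}). Our positive results need only the first. We allow the agent to see the current menu before he picks. Since the null action has a nonnegative score, $\Rev(T)\le WT+o(T)$ against any no-regret agent.

We may assume $\gamma\ge T^{-1/2}$. Call a run \emph{typical} if it contains at most $\sqrt\gamma\,T$ trailing picks in total. By Markov's inequality, a run is typical with probability $1-o(1)$. Payoffs are bounded, so it suffices to prove revenue guarantees on typical runs. All $o(T)$ terms below are uniform over such runs and over $t\le T$.

\subsection{The Utility of a Mean-Based Agent}

The next lemma says that an agent who follows the leader in a slowly changing environment earns little more than his best score. Related nonnegativity properties of regret appear in~\cite{GM16,ACS24}.

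\begin{lemma}\label{lem:utility}
Let $u^1,\dots,u^T$ be payoff vectors with entries bounded by a constant $B$. Suppose that for every $\delta>0$, the number of rounds in $[\delta T,T]$ at which the vector changes is bounded independently of $T$. Let $\xi=o(1)$ be positive, and suppose that $\sigma^{s-1}(b^s)\ge\Psi^{s-1}-\xi T$ in all but $\xi T$ of the rounds $s\le t$. Then $\sum_{s\le t}u^s(b^s)\le\Psi^t+o(T)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, let $h=\lceil\sqrt\xi\,T\rceil$, and put $\Psi^s=\Psi^T$ for $s>T$. For all but $\delta T+o(T)$ rounds $s\le t$, the assumed inequality holds and the payoff vector is the same in rounds $s,\dots,s+h-1\le T$. For such a round,
\[
\Psi^{s-1+h}\ge\sigma^{s-1}(b^s)+h\,u^s(b^s),
\qquad\text{so}\qquad
u^s(b^s)\le\frac{\Psi^{s-1+h}-\Psi^{s-1}}h+\sqrt\xi .
\]
The quotients are at most $B$ in absolute value, and their sum over all $s\le t$ telescopes to $\Psi^t+O(Bh)$. The total utility is therefore at most $\Psi^t+2B\delta T+o(T)$, and $\delta$ was arbitrary.
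\end{proof}

\section{Hidden Types}\label{sec:types}

\begin{theorem}\label{thm:known}
Let $K\ge1$ and $\eps>0$.
\begin{enumerate}
\item There is a randomized oblivious strategy with $K$ slots and linear contracts, depending only on $K$, $\eps$ and $T$, such that in every setting and against every mean-based agent,
\[
\Rev(T)\ge\Big(\frac K{K+1}\,W-\eps\Big)T-o(T).
\]
\item There is a success/failure setting with one type and $W>0$ in which, against every mean-based no-regret agent, every strategy with $K$ slots has $\Rev(T)\le(\frac K{K+1}+\eps)WT+o(T)$.
\end{enumerate}
\end{theorem}

\paragraph{Proof overview.}
We first define a schedule, the \emph{rotation}, in which each slot accumulates about a $1/K$ fraction of the payoffs of a base contract, and the leading slot is always open. The agent then acts as he would under the base contract, while Lemma~\ref{lem:utility} limits his utility to that of one slot. With base contract $\alpha=1$ this gives the share $1-1/K$. A final free fall, started at a random time, raises the share to $K/(K+1)$.

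\subsection{Rotating the Slots}\label{sec:rotation}

Let $K\ge2$, and number the slots $0,\dots,K-1$. Choose $\lambda\in(0,1)$ such that
\[
\kappa:=\frac1{(1-\lambda)K}<1,\qquad\text{and put}\quad \rho=\frac\lambda{1-\lambda}.
\]
Then $\rho/\lambda=1+\rho=\kappa K$ and $\rho<K-1$. Choose also a starting time $t_0\ge1$ and a small $\eta>0$. In this subsection and the next, constants hidden by $O(\cdot)$ depend only on $K$ and $\lambda$.

\begin{definition}[Rotation]
Let $t_j=(1+\eta)^jt_0$ and $\ell_j=t_{j+1}-t_j=\eta t_j$. For $j\ge0$, \emph{turn} $j$ belongs to slot $j\bmod K$ and has two parts.
\begin{itemize}
\item In the \emph{bonus} part $[t_j-\rho\ell_j,\,t_j)$, the slot is open and pays $1/\lambda$ times the base contract.
\item In the \emph{unpaid} part $[t_j,\,t_{j+1})$, the slot is open and pays nothing.
\end{itemize}
Outside its turns, a slot is open with the base contract before time $t_0$, and closed from time $t_0$ on. Round $t$ uses the menu of time $t$.
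\end{definition}

For small $\eta$ we have $(1+\eta)^{K-1}(1-\rho\eta)>1$, so two turns of the same slot never overlap. The first turn begins at $t_*=(1-\rho\eta)t_0$.

Let $Q_k(t)$ be the time in $[0,t]$ for which slot $k$ is open. Let $A_k(t)$ be the integral over this time of its payment multiplier, which is $1$, $1/\lambda$ or $0$. Consider an action with cost $c$ and expected payment $y$ under the base contract. Its score in slot $k$ after $t$ rounds is
\begin{equation}\label{eq:score}
A_k(t)\,y-Q_k(t)\,c\;=\;A_k(t)\,(y-c)+\big(A_k(t)-Q_k(t)\big)\,c,
\end{equation}
up to a rounding error. The error is bounded by a constant per turn, so it is logarithmic in $T$ and negligible compared with $\gamma T$.

\begin{lemma}\label{lem:rotation}
For small $\eta$, every $t\ge t_*$ and every slot $k$:
\begin{enumerate}
\item[(a)] $0\le A_k(t)-Q_k(t)=O(\eta t)$, and $A_k(t)=Q_k(t)$ if slot $k$ is closed at time $t$.
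\item[(b)] $A_k(t)=t_0+\kappa(t-t_0)+O(\eta t)$. In particular $A_k(t)\ge\kappa t/2$.
\item[(c)] If slot $k$ is closed at time $t$, then some open slot $k'$ has $A_{k'}(t)\ge A_k(t)+\eta^2t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference is constant outside the turns of slot $k$. In turn $j$ it rises from $0$ to $(1/\lambda-1)\rho\ell_j=\ell_j$ and falls back to $0$.

(b) The slot spends time $t_0-O(\eta t_0)$ with the base contract. The bonus of turn $j$ adds $\kappa K\ell_j=(1+O(\eta))\,\kappa\,(t_{j+K}-t_j)$ to $A_k$. The intervals $[t_j,t_{j+K})$ of the turns that slot $k$ has begun are consecutive, and their total length is $t-t_0+O(\eta t)$. An unfinished bonus changes the sum by $O(\eta t)$.

(c) For $i\ge0$, let $e_i$ be the value of $A_{i\bmod K}$ at time $t_i$. For $i<0$, let $e_i=t_0$. Then $e_i=e_{i-K}+g_i$, where $g_i=0$ for $i<0$ and
\[
g_i=(1+\rho)\ell_i-\max\{0,\;t_0-(1-\rho\eta)t_i\}\qquad(i\ge0).
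\]
The subtracted term is the time with the base contract that the bonus displaces. It is nonincreasing in $i$, and $g_0=\ell_0$. So $g$ is nondecreasing, and $g_i-g_{i-1}\ge\eta^2t_{i-1}$ for $i\ge0$. Since $e_i=t_0+\sum_{r\ge0}g_{i-rK}$, the same two facts hold for $e$.

A slot is closed only from time $t_0$ on, so let $t\in[t_j,t_{j+1})$ with $j\ge0$. Slot $k'=j\bmod K$ is open and has $A_{k'}(t)=e_j$. A closed slot has $A_k(t)=e_i$ for some $i<j$. The difference is at least $\eta^2t_{j-1}\ge\eta^2t/2$.
\end{proof}

\begin{lemma}\label{lem:revenue}
Run the rotation with $t_0=1$ and a linear base contract $\alpha\le1$ for $t\le T$ rounds. On a typical run, the revenue from the picks of type $\theta$ in these rounds is at least
\[
(1-\kappa)\,\Phi_\theta(\alpha)\,t-O(\eta t)-o(T).
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\theta(\alpha)$, and let $a^*$ be a best response to $\alpha$. Consider a pick $(k,a)$ that does not trail, in a round $s\ge\sqrt\gamma\,T$.

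Suppose slot $k$ is open. Comparing the pick with $(k,a^*)$ by~\eqref{eq:score} and Lemma~\ref{lem:rotation}(a) gives
\[
A_k(s)(\alpha R_a-c_a)+O(\eta s)\ge A_k(s)\,\Phi-2\gamma T .
\]
Since $A_k(s)\ge\kappa s/2$ and $\alpha\le1$, the welfare is $w_a\ge\alpha R_a-c_a\ge\Phi-O(\eta)-o(1)$.

Suppose slot $k$ is closed. Comparing the pick with $(k',a^*)$, for the slot $k'$ of Lemma~\ref{lem:rotation}(c), gives $\eta^2s\,\Phi/2\le2\gamma T$. The welfare is zero, which is again at least $\Phi-o(1)$.

The total welfare is thus at least $\Phi t-O(\eta t)-o(T)$. By~\eqref{eq:score} and Lemma~\ref{lem:rotation}(a,b), the best score is at most $\kappa\Phi t+O(\eta t)+o(T)$. By Lemma~\ref{lem:utility}, so is the agent's utility. Subtracting proves the claim.
\end{proof}

\begin{remark}
Small payments already give a vanishing loss as $K$ grows. With $\alpha=1$, $\lambda=1/2$ and $K\ge3$, no payment exceeds twice the reward and the share is $1-2/K$. With $\alpha=\lambda=1-K^{-1/2}$, no payment exceeds the reward. Since $\Phi_\theta(\alpha)\ge W_\theta-(1-\alpha)$, the revenue per round is then at least $W-2/\sqrt K-O(\eta)-o(1)$.
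\end{remark}

\subsection{Ending with a Free Fall}

\begin{lemma}\label{lem:fall}
Fix a type and $\delta\in(0,1)$. Suppose that after round $\tau$ the score of every arm $(k,a)$ is within $\zeta T$ of $Q\,w_a$, where $\delta T\le Q\le T$. Suppose that in all later rounds every slot is open and pays nothing. Let $x=Q/(Q+T-\tau)$. On a typical run, the revenue after round $\tau$ is at least
\[
Q\int_x^1\frac{R(\alpha)}{\alpha^2}\,d\alpha-2\Big(\delta+\frac\zeta{\delta^2}\Big)T-o(T).
\]
\end{lemma}

\begin{proof}
In round $\tau+s$, put $y=Q+s$. The action $a$ of a pick that does not trail satisfies
\[
QR_a-yc_a\ge y\,\Phi(Q/y)-2\zeta T-o(T).
\]
By the definition of $\Phi$, we also have $(1-\delta)QR_a-yc_a\le y\,\Phi((1-\delta)Q/y)$. Subtract the two inequalities, use convexity of $\Phi$, and divide by $\delta Q\ge\delta^2T$. This gives
\[
R_a\ge R\big((1-\delta)Q/y\big)-2\zeta/\delta^2-o(1).
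\]
The revenue of the round is $R_a$. The first term on the right is monotone in $y$, so its sum over the rounds is, up to $O(1)$,
\[
\int_Q^{Q/x}R\Big(\frac{(1-\delta)Q}y\Big)dy
=(1-\delta)Q\int_{(1-\delta)x}^{1-\delta}\frac{R(\alpha)}{\alpha^2}\,d\alpha
\ge(1-\delta)Q\int_x^1\frac{R(\alpha)}{\alpha^2}\,d\alpha-\delta Q .
\]
Finally, $Q\int_x^1R(\alpha)\alpha^{-2}d\alpha\le T-\tau\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}(1)]
Let $L=1/\kappa$ if $K\ge2$, and $L=1$ if $K=1$. The principal draws $x\in(0,1]$ with density $\nu(x)$ and sets $Q$ and $\tau$ as follows:
\[
\nu(x)=\frac{2\big((L-1)x+1\big)}{L+1},\qquad Q=\frac T{L-1+1/x},\qquad\tau=LQ .
\]
Note that $\tau\le T$ and $x=Q/(Q+T-\tau)$. Until time $\tau$ she runs the rotation with $t_0=1$ and base contract $\alpha=1$. (If $K=1$, she simply posts $\alpha=1$.) Afterwards she opens every slot and pays nothing.

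Fix a type. By Lemma~\ref{lem:revenue}, the first phase earns $(1-\kappa)W_\theta\tau=(L-1)QW_\theta$, less $O(\eta T)+o(T)$. For $K=1$ it earns zero, which agrees with this formula. By~\eqref{eq:score} and Lemma~\ref{lem:rotation}, the scores at time $\tau$ satisfy the hypothesis of Lemma~\ref{lem:fall} with $\zeta=O(\eta)$, provided $Q\ge\delta T$. Since $Q\ge xT/L$ and $\nu\le2$, this proviso fails with probability $O(\delta)$. When it fails, the second phase still earns at least zero.

Observe that $Q\,\nu(x)=2xT/(L+1)$. Up to a loss of $O(\delta+\eta/\delta^2)T+o(T)$, the expected revenue is therefore at least
\begin{align*}
\frac T{L+1}\int_0^12x\Big[(L-1)W_\theta+\int_x^1\frac{R_\theta(\alpha)}{\alpha^2}\,d\alpha\Big]dx
&=\frac T{L+1}\Big[(L-1)W_\theta+\int_0^1R_\theta(\alpha)\,d\alpha\Big]\\
&=\frac L{L+1}\,W_\theta T,
\end{align*}
where we exchanged the integrals and used~\eqref{eq:area}. Average over types. Choose $\lambda$ small enough that $L$ is close to $K$, then $\delta$ small, and then $\eta$ small. None of these choices depends on the setting.
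\end{proof}

The guarantee holds for each type separately, so it also applies when the type is drawn once and persists.

\subsection{No Menu Guarantees More}

In a success/failure setting, we use the following notation for an arbitrary strategy. Let $Q_k$ be the sum of $q^s_k$ over the rounds so far. Let $X_k$ and $Y_k$ be the sums of $q^s_k$ times the payment for success and for failure, respectively. All three are nonnegative and nondecreasing in time, and
\begin{equation}\label{eq:sf}
\sigma(k,a)=R_aX_k+(1-R_a)Y_k-c_aQ_k=R_a(X_k-Y_k)+Y_k-c_aQ_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:known}(2)]
Let $g>0$ be small. Besides the null action there is a low action, with reward $Kg$ and cost $g^2$, and a high action, with reward $1$ and cost $1-(K+1)g$. Thus $W=(K+1)g$. The agent is indifferent between the two at $\alpha^*=1-(g+g^2)/(1-Kg)=1-O(g)$.

If $(k,\text{high})$ does not trail, then comparing it with $(k,\text{low})$ in~\eqref{eq:sf} gives $X_k\ge\alpha^*Q_k-O(\gamma T)$. Let $H_k$ be the sum of $q^t_k$ over the rounds in which the agent picks $(k,\text{high})$ and it does not trail. At the start of the last such round, $Q_k\ge H_k-1$. Hence $X_k\ge\alpha^*H_k-o(T)$ at the end of the game.

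Let $H=\sum_kH_k\le T$. Some slot has $H_k\ge H/K$, and the low action in that slot shows that
\[
\Psi^T\ge Kg\,X_k-g^2T\ge g\alpha^*H-g^2T-o(T).
\]
The expected welfare is at most $KgT+g\,\E H+o(T)$, and a no-regret agent earns at least $\E\Psi^T-o(T)$. So
\[
\Rev(T)\le KgT+g(1-\alpha^*)T+g^2T+o(T)=\frac{K+O(g)}{K+1}\,WT+o(T).\qedhere
\]
\end{proof}

\section{Unknown Time Horizon}\label{sec:unknown}

Following~\cite{GKS24}, we model an unknown horizon by requiring the principal to do well in expectation at every stopping round in a wide range.

\begin{theorem}\label{thm:unknown}
Let $K\ge2$ and $\eps>0$.
\begin{enumerate}
\item There is one infinite sequence of $K$-slot menus of linear contracts, depending only on $K$ and $\eps$, such that in every setting, against every mean-based agent, and for all $t\le T$,
\[
\Rev(t)\ge\Big(\frac{K-1}K\,W-\eps\Big)t-o(T).
\]
\item There are a success/failure setting with one type and $W>0$, and a number $\Gamma$, with the following property. Against every mean-based no-regret agent and for all large $T$, every strategy with $K$ slots has $\Rev(t)\le(\frac{K-1}K+\eps)Wt$ for some $t\in[T/\Gamma,T]$.
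\end{enumerate}
\end{theorem}

\paragraph{Proof overview.}
For the upper bound we use a setting in which every action requires a rent almost equal to its welfare, like the equal-revenue instances of~\cite{DRT19}. The best score is then proportional to the work done so far in the current slot. Averaged over horizons on a logarithmic scale, this is at least a $1/K$ fraction of all the work.

\begin{proof}
Part 1 is Lemma~\ref{lem:revenue} with $\alpha=1$ and with $\lambda$ and then $\eta$ small. The rotation with $t_0=1$ does not depend on $T$.

For part 2, let $g=2^{-n}$. Action $0$ is null, and action $j\in[n]$ has $R_j=2^jg$ and $c_j=(2^j-j)g$. So $w_j=jg$ and $W=ng$.

Suppose $(k,j)$ does not trail and $j\ge2$. Compare it with $(k,j-1)$ in~\eqref{eq:sf}. Since $R_j-R_{j-1}=R_j/2$ and $c_j-c_{j-1}=(2^{j-1}-1)g$, we get $R_j(X_k-Y_k)\ge(2^j-2)g\,Q_k-2\gamma T$. Substituting into~\eqref{eq:sf} shows that the best score satisfies
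\begin{equation}\label{eq:rent}
\Psi\ge(w_j-2g)\,Q_k-2\gamma T .
\end{equation}
This also holds for $j\le1$, because $\Psi\ge0$.

Let round $s$ occupy the real interval $(s-1,s]$. At time $t$, let $\Psi(t)$ be the best score at the start of the current round, and let $\omega(t)\in[0,W]$ be the expected welfare of the current pick. Let $G_k'(t)$ be the opening probability of slot $k$ if the current pick is in slot $k$, and zero otherwise. Put $\Omega(t)=\int_0^t\omega$, $G_k(t)=\int_0^tG_k'$ and $G=\sum_kG_k$. Then $G(t)\le t$, and at the start of the current round $G_k(t)-1\le Q_k\le t$.

For $q,v\in[0,1]$ we have $\max\{0,q-v\}\le q(1-v)$. So whenever $t\ge T/\Gamma$ and the current pick does not trail,~\eqref{eq:rent} gives
\begin{equation}\label{eq:pointwise}
\omega(t)-\frac{\Psi(t)}t\le W\sum_kG_k'(t)\Big(1-\frac{G_k(t)}t\Big)+2g+o(1).
\end{equation}
If the pick trails, the same bound holds with $W$ added on the right.

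All integrals below are over $[T/\Gamma,T]$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int\frac\Omega{t^2}\,dt\le W+\int\frac\omega t\,dt,\qquad
\int\frac{G'}t\,dt\le1+\int\frac G{t^2}\,dt,
\]
\[
\int\frac{\sum_kG_kG_k'}{t^2}\,dt\ge-\frac12+\int\frac{\sum_kG_k^2}{t^3}\,dt\ge-\frac12+\int\frac{G^2}{Kt^3}\,dt .
\]
Put $v=G/t\in[0,1]$. Since $K\ge2$, we have $v-v^2/K\le1-1/K$. Trailing picks contribute $o(1)$ in expectation, so~\eqref{eq:pointwise} yields
\begin{align*}
\E\int\frac{\Omega-\Psi}{t^2}\,dt
&\le\frac52W+W\,\E\int\Big(v-\frac{v^2}K\Big)\frac{dt}t+2g\ln\Gamma+o(1)\\
&\le\Big(1-\frac1K+\frac2n+\frac5{2\ln\Gamma}\Big)W\ln\Gamma+o(1).
\end{align*}
Against a no-regret agent, $\Rev(\lceil t\rceil)\le\E[\Omega(t)-\Psi(t)]+o(T)$. If the revenue exceeded $(1-1/K+\eps)Wt$ at every round of the range, the left side would be at least $(1-1/K+\eps)W\ln\Gamma-o(1)$. This is a contradiction once $2/n+5/(2\ln\Gamma)<\eps$.
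\end{proof}

\section{Teams}\label{sec:teams}

There are now $N$ agents. Agent $i$ has a finite action set $\mathcal A_i$ containing a null action $0$. His type is a cost vector $c_i\in[0,1]^{\mathcal A_i}$ with $c_i(0)=0$, taken from a known finite set. In each round the profile of types is drawn afresh from a distribution $\mu$, with arbitrary correlation across agents. An action profile $a$ produces a single outcome with distribution $F_a$ and expected reward $R(a)$. The first-best welfare is
\[
W=\E\max_a\Big[R(a)-\sum_ic_i(a_i)\Big].
\]
Every type of every agent picks an arm in each round. The payoff of an arm is its expected utility conditional on the agent's own type, given the picks of the other agents' types. Scores, mean-based agents and typical runs are defined as before.

Some assumption on $F$ is needed. If the project succeeds only when two agents both work, then a team in which both always shirk can be mean-based against every strategy of the principal.

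\begin{definition}
The actions are \emph{identifiable} if for every agent $i$ and action $a_i$ there is a real function $z_{i,a_i}$ of the outcome such that, for all $a_i'\ne a_i$ and all $a_{-i}$,
\[
\E_{F_{(a_i,a_{-i})}}[z_{i,a_i}]\ge\E_{F_{(a_i',a_{-i})}}[z_{i,a_i}]+1 .
\]
\end{definition}

This holds in the binary-effort model of~\cite{BFNW12,DEFK23} whenever effort strictly raises the probability of success: take $z$ to be a large positive or negative multiple of the indicator of success. It also holds whenever the distributions $F_a$ are linearly independent.

With hidden costs, the agents must communicate in order to coordinate on the efficient profile. A one-shot \emph{mechanism} $M$ collects a message from each participant, replies with a recommended action, and makes bounded nonnegative payments that depend on the messages, its own random choices, and the outcome. A \emph{move} consists of a message from a finite set and a private plan that maps recommendations to actions. There is also a move $\bot$: stay out, take the null action, and receive nothing.

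To \emph{rotate} $M$, we use the schedule of Section~\ref{sec:rotation} with $M$ as the base contract. An arm is a slot together with a move. An agent who picks a closed slot makes the move $\bot$. All other agents take part in a single run of $M$, and each one's payment is scaled by the multiplier of his slot.

\begin{theorem}\label{thm:team}
Suppose the actions are identifiable, and let $\eps>0$. There is a rotated mechanism, with a number of slots independent of $T$ and $\mu$, such that against all mean-based agents and for all $t\le T$,
\[
\Rev(t)\ge Wt-\eps T-o(T).
\]
\end{theorem}

This is optimal, since no-regret agents can secure $-o(T)$ by comparison with $\bot$. We first show that rotation divides the rents of a mechanism by $K$. It then remains to find an efficient mechanism, however large its rents.

\subsection{Rotation Divides Rents}

Call $M$ \emph{dominance-solvable} if the pairs (type of an agent, move) can be deleted one at a time, until each type is left with a single move other than $\bot$, under the following rule. When a pair is deleted, some other move gives that type strictly higher conditional expected utility against all remaining strategies of the other agents. Let $s$ be the surviving strategy profile. Let $\Wel(M)$ be its expected welfare and $\Rent(M)$ the agents' total expected utility.

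\begin{theorem}\label{thm:divide}
Let $M$ be dominance-solvable, $K\ge2$ and $\eps>0$. There is a rotation of $M$ with $K$ slots such that against all mean-based agents and for all $t\le T$,
\[
\Rev(t)\ge\Big(\Wel(M)-\frac{\Rent(M)}K\Big)t-\eps T-o(T).
\]
\end{theorem}

\begin{proof}
No deleted move is a best response to $s$. Hence there is $\Delta>0$ such that, against $s$, the surviving move of each type beats all its other moves by at least $\Delta$. Comparing with $\bot$, its utility is at least $\Delta$.

Use the rotation with $t_0=\delta T$, and fix a typical run. Call a pick \emph{wrong} unless it is the surviving move in an open slot.

\emph{Step 1: there are $o(T)$ wrong picks before time $t_*$.} In this period every slot runs $M$, and we use the classical argument that learners abandon iteratively dominated moves~\cite{MR91}. Suppose that the first $r-1$ deleted pairs are picked in only $o(T)$ rounds of the period. In every other round, the move of the $r$th pair falls behind the move that dominates it by a positive constant, in every slot. After $o(T)$ rounds it trails in every slot for the rest of the period, so it too is picked $o(T)$ times. The claim follows by induction on $r$.

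\emph{Step 2: there are $o(T)$ wrong picks in total.} Define the \emph{ideal} payoffs and scores of a type as those it would have if the other agents never made a wrong pick. The ideal scores are given by~\eqref{eq:score}, where $y$ and $c\in[0,1]$ are the expected payment and cost of the move against $s$. For $t\ge t_*$ and small $\eta$, Lemma~\ref{lem:rotation} gives two comparisons of ideal scores.
\begin{itemize}
\item Within any slot, the surviving move leads every other move by at least $A_k(t)\Delta-O(\eta t)\ge\kappa\Delta t/4$.
\item The surviving move in a closed slot is behind the same move in some open slot by at least $\eta^2\Delta t/2$.
\end{itemize}
Since $t_*\ge\delta T/2$, every wrong arm is behind the ideal leader by at least $\xi T$, for a constant $\xi>0$.

Let $Z=o(T)$ bound the number of wrong picks before $t_*$ plus the total number of trailing picks. We show by induction on $t$ that every wrong pick in a round $t\ge t_*$ trails. If this holds before round $t$, then at most $Z$ earlier rounds contain a wrong pick. All true scores are then within $O(Z)$ of the ideal ones. For large $T$ we have $\xi T-O(Z)>\gamma T$, so every wrong arm trails in round $t$. Thus there are at most $Z$ wrong picks in total.

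\emph{Step 3: accounting.} The welfare of the first $t$ rounds is $\Wel(M)\,t\pm o(T)$. Consider a type whose utility under $s$ is $u$. Its true payoffs equal its ideal payoffs outside $o(T)$ rounds. By Lemma~\ref{lem:utility}, applied to the ideal payoffs, it earns at most its best ideal score plus $o(T)$. By~\eqref{eq:score} and Lemma~\ref{lem:rotation}, that score is at most $(t_0+\kappa t)u+O(\eta T)$. So the agents together earn at most $\kappa\,\Rent(M)\,t+O(\delta+\eta)T+o(T)$, where the hidden constant depends on $M$, $K$ and $\lambda$. Choose $\lambda$ so that $\kappa$ is close to $1/K$, and then choose $\delta$ and $\eta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:team}}

\begin{proof}
We combine Groves payments~\cite{Gro73}, a random-price test that makes truthful reporting strictly optimal~\cite{BDM64}, and a bonus for obedience.

Each participant reports a type $\hat c_i$. An agent who stays out is assigned a fixed default report. The mechanism draws recommendations $\hat a_i$ and amounts $\pi_i$ in one of two ways.
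\begin{itemize}
\item With probability $1-\eps'$, the profile $\hat a$ maximizes $R(a)-\sum_j\hat c_j(a_j)$, and $\pi_i=R(\hat a)-\sum_{j\ne i}\hat c_j(\hat a_j)$.
\item With probability $\eps'$, for each $i$ it draws a uniform action $a_i\in\mathcal A_i$ and a uniform price $p\in[0,2]$. If $\hat c_i(a_i)\le p$, then $(\hat a_i,\pi_i)=(a_i,p)$. Otherwise $(\hat a_i,\pi_i)=(0,0)$.
\end{itemize}
Participant $i$ is told $\hat a_i$. When the outcome is $o$, he is paid
\[
H+\pi_i+2\big(z_{i,\hat a_i}(o)-\E_{F_{\hat a}}[z_{i,\hat a_i}]\big),
\]
where the constant $H$ is large enough that this is always at least $2$.

We check that this mechanism is dominance-solvable. First, $\bot$ is strictly dominated, since participating yields at least $1$. Second, fix the report. Whatever the others do, obeying a recommendation instead of disobeying it raises the expected payment by at least $2$ and the cost by at most $1$. Every action is recommended with positive probability, so every disobedient plan is strictly dominated.

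Third, once everyone participates and obeys, the bonus has mean zero, and agent $i$ earns $H+\E[\pi_i-c_i(\hat a_i)]$. In the first branch, $\pi_i-c_i(\hat a_i)$ is exactly the objective that the mechanism maximizes when $i$ is truthful, so truth is optimal. In the second branch, a truthful report accepts exactly the profitable prices. A false report makes the wrong decision on an interval of prices for some action. So every false report is strictly dominated.

The surviving profile is truthful and obedient, and $\Wel(M)\ge W-(N+1)\eps'$. Moreover, $\Rent(M)$ is at most $N$ times the largest payment, which does not depend on $\mu$. Take $\eps'$ small and then $K$ large, and apply Theorem~\ref{thm:divide}.
\end{proof}

\section{Contracts That Cannot Be Closed}\label{sec:open}

We finally return to the convention of~\cite{GKS24} that the agent always has the job. In this section outcomes are success and failure, and we find the optimal dynamic contract for each instance.

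\subsection{Hidden Types and Free Fall}

Let $\bar R(\alpha)=\E_\theta R_\theta(\alpha)$, and define
\[
V(x)=x\int_x^1\frac{\bar R(\alpha)}{\alpha^2}\,d\alpha\qquad(0<x\le1).
\]

\begin{theorem}\label{thm:open}
Consider a success/failure setting with hidden types and any number of slots that are always open. The single contract that is $\alpha=1$ for $xT$ rounds and zero afterwards earns at least $V(x)T-o(T)$ against every mean-based agent. No strategy earns more than $\sup_xV(x)\,T+o(T)$ against a mean-based no-regret agent.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:fall} with $Q=\tau=xT$, $\zeta=o(1)$ and $\delta$ arbitrarily small.

For the second, fix a run, and let $xT=\max_kX_k$ at the end of the game. Fix a type. By~\eqref{eq:sf}, $\Psi^T\ge T\Phi(x)$. In a round $t\le xT$, the welfare is at most $W_\theta$. In a round $t>xT$, put $\alpha=xT/t$, and let $a^*$ be the best response to $\alpha$ with the largest reward. Its welfare is $w(\alpha):=\Phi(\alpha)+(1-\alpha)R(\alpha)$.

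Suppose the pick $(k,a)$ of such a round does not trail and has $w_a>w(\alpha)$. Since $w_a\le\Phi(\alpha)+(1-\alpha)R_a$, we have $R_a>R_{a^*}$. So $a$ is not a best response to $\alpha$, and hence $c_a>c_{a^*}$. Comparing $(k,a)$ with $(k,a^*)$ and using $X_k-Y_k\le xT$ gives
\[
-\gamma T-1\le xT(R_a-R_{a^*})-t(c_a-c_{a^*})\le0 .
\]
For each of the finitely many pairs $(a,a^*)$, this confines $t$ to an interval of length $O(\gamma T)$. So such rounds are negligible.

If $0<x\le1$, then on a typical run the welfare minus the best score is at most $o(T)$ plus $T$ times
\[
xW_\theta+x\int_x^1\frac{w(\alpha)}{\alpha^2}\,d\alpha-\Phi(x)=x\int_x^1\frac{R(\alpha)}{\alpha^2}\,d\alpha .
\]
The equality holds because $\Phi(\alpha)/\alpha$ has derivative $(R(\alpha)-w(\alpha))/\alpha^2$ almost everywhere. If $x=0$, the corresponding bound is $w(0)=R(0)$, which is the limit of the right side as $x\to0$. If $x>1$, it is $W_\theta-\Phi(x)\le0$. The number $x$ is the same for all types. Averaging over types and runs, and using the no-regret property, completes the proof.
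\end{proof}

The power to close slots is therefore essential in Theorem~\ref{thm:known}. In the setting of its second part for $K=1$, menus that are always open earn at most a $\frac12+\eps$ share, whatever their size.

\subsection{Teams and Signing Bonuses}

We use the team model of~\cite{BFNW12,DEFK23}. Agent $i$ has two arms: shirk, or work at a known cost $c_i\in(0,1]$. If the set $S$ works, the project succeeds with probability $f(S)$. We assume that all marginals $m_i(S)=f(S\cup\{i\})-f(S\setminus\{i\})$ are positive. In each round, agent $i$ has one linear contract $\alpha_i\in[0,\pmax]$, and there are no messages.

Call $\alpha_im_i(S)$ the \emph{incentive} that agent $i$ receives in a round. His score for working minus his score for shirking, denoted $D_i$, equals his total incentive minus $c_i$ times the number of rounds played. One unit of incentive costs the principal $f(S)/m_i(S)$. For a set $P$ not containing $i$, define
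\[
\phi_i(P)=\min_{S\supseteq P\cup\{i\}}\frac{f(S)}{m_i(S)},
\qquad
U=\max_{(i_1,\dots,i_k)}\Big[f(\{i_1,\dots,i_k\})-\sum_{j=1}^kc_{i_j}\,\phi_{i_j}(\{i_1,\dots,i_{j-1}\})\Big],
\]
where the maximum is over all sequences of $k\ge0$ distinct agents.

\begin{theorem}\label{thm:chain}
For every $\eps>0$, there is an oblivious strategy that pays nothing after round $\eps T$ and earns at least $(U-\eps)T-o(T)$ against all mean-based agents. Conversely, for every $\pmax$ there is a team of mean-based no-regret agents against which no strategy earns more than $UT$.
\end{theorem}

The best static contract earns $\max_S[f(S)-\sum_{i\in S}c_if(S)/m_i(S)]$, so it buys every agent's incentive in the presence of the whole team~\cite{DEFK23}. For submodular $f$, the minimum in $\phi_i(P)$ is attained at $P\cup\{i\}$, so the dynamic contract buys it in the presence of the earlier hires only. For example, if $f(S)=|S|/N$ and all costs equal $c$, the pay for $k$ workers falls from $ck^2$ to $ck(k+1)/2$.

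\begin{proof}
\emph{The strategy.} Measure time and scores in units of $T$. Take an optimal sequence, and let $S_j$ attain the minimum for $i_j$. Let $\Delta$ be the smallest marginal. Choose a small $\delta_1>0$ and put $\delta_{j+1}=16\delta_j/\Delta$. For $j=1,\dots,k$, make the following offers, and pay nothing otherwise.
\begin{itemize}
\item During $[\delta_j,2\delta_j)$, offer $\alpha_h=4c_h/\Delta$ to every $h\in S_j$.
\item During $[2\delta_j,3\delta_j)$, offer agent $i_j$ the signing bonus $\alpha_{i_j}=c_{i_j}/(\delta_j\,m_{i_j}(S_j))$.
\end{itemize}
Whatever the agents do, the first interval gives each $h\in S_j$ an incentive between $4c_h\delta_j$ and $4c_h\delta_j/\Delta$. So $D_h\ge c_h\delta_j$ throughout the second interval. An agent $h\notin S_j$ has had no signing bonus, so his total incentive is at most $4c_h(\delta_1+\dots+\delta_{j-1})/\Delta\le c_h\delta_j/2$. Hence $D_h\le-c_h\delta_j$ in that interval.

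On a typical run, exactly $S_j$ therefore works for all but $o(1)$ of the second interval. Agent $i_j$ gains incentive $c_{i_j}\pm o(1)$ in it, at a cost of $c_{i_j}f(S_j)/m_{i_j}(S_j)\pm o(1)$. From time $\delta_{k+1}$ to time $1$, each agent $i$ of the sequence has $D_i\ge4c_i\delta_1-o(1)$, and each other agent has $D_i\le-c_i\delta_{k+1}/2$. So exactly the agents of the sequence work for all but $o(1)$ of this period. The first intervals cost at most $N\delta_{k+1}$ in total. Choosing $\delta_1$ small proves the first claim.

\emph{The team.} As in the upper bounds of~\cite{GKS24}, the agents resolve near-ties after seeing the current contracts. Each agent keeps a \emph{credit} $e_i\ge0$, initially zero. Call him \emph{eligible} if $D_i\ge0$. In each round the team chooses a set $S$ of eligible agents to work, such that
\[
e_i':=e_i+\alpha_im_i(S)-c_i
\]
is nonnegative for $i\in S$ and nonpositive for every eligible $i\notin S$. To find such a set, include an eligible agent with $\alpha_i=0$ exactly when $e_i\ge c_i$. Then choose among the other eligible agents to maximize $f(S)-\sum_{i\in S:\,\alpha_i>0}(c_i-e_i)/\alpha_i$. Optimality under adding or removing one agent gives the required signs. The new credit is $e_i'$ for $i\in S$, and zero for everyone else.

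We always have $D_i-e_i\le\pmax$. Indeed, this quantity is unchanged when $i$ works, changes by $e_i'\le0$ when he is eligible and shirks, and is at most $\pmax$ after a round in which he is not eligible. He works only if $D_i\ge0$. If he shirks, then $D_i<0$ or $e_i\le c_i$, so $D_i\le\pmax+1$. Thus he is mean-based.

Call a maximal run of consecutive rounds in which $i$ works a \emph{spell}. His utility exceeds his score for shirking by the sum of the final credits of his spells so far. This sum is at least $e_i\ge\max\{0,D_i-\pmax\}$, so his regret is at most $\pmax$.

\emph{The revenue bound.} Let round $t$ occupy $(t-1,t]$, and let $S^t$ be the set that works in it. Consider a moment $\tau$ in a spell of agent $i$ that began at time $\tau_0$. Let $s_i(\tau)$ be the first round by whose end the incentives received in this spell total at least $c_i(\tau-\tau_0)$. Credits are nonnegative, so $s_i(\tau)\le\lceil\tau\rceil$. The moments with $s_i(\tau)=s$ have measure at most $\alpha^s_im_i(S^s)/c_i$. We may therefore charge each of them at the rate $c_if(S^s)/m_i(S^s)$ without exceeding the expected payment $\alpha^s_if(S^s)$ to agent $i$ in round $s$.

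Fix $\tau$, and list the agents of $S^{\lceil\tau\rceil}$ as $i_1,\dots,i_k$ in nondecreasing order of $s_i(\tau)$. Each of them works in every round from $s_i(\tau)$ to $\lceil\tau\rceil$. So $i_1,\dots,i_j$ all work in round $s_{i_j}(\tau)$, and the rate charged for $i_j$ is at least $c_{i_j}\phi_{i_j}(\{i_1,\dots,i_{j-1}\})$. The rate of reward minus the charges at time $\tau$ is thus at most $U$. Integrating over $\tau\in(0,T]$ gives $\Rev(T)\le UT$.
\end{proof}

\end{document}
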